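# A one-root recursion for metaplectic Whittaker functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of McNamara's crystal formula for the spherical Whittaker function on the $n$-fold cover of $SL_{r+1}$ over a non-archimedean local field. We place the Jacquet integral in a family of integrals that is closed under integrating out one matrix entry. Each step uses one $SL_2$ identity and one block matrix identity, and produces one factor of the crystal weight. The same argument evaluates the integral over each of McNamara's cells.

## 1. Introduction

### Previous results

Brubaker, Bump and Friedberg [BBF] expressed the Whittaker coefficients of metaplectic Eisenstein series in type $A$ as sums of products of Gauss sums, indexed by Gelfand–Tsetlin patterns. Their proof is a global induction on the rank; see also [BF].

McNamara [M, Theorem 8.6] proved the corresponding formula for the local Jacquet integral. He constructs coordinates on the whole unipotent group by an Iwasawa decomposition algorithm, expresses the measure, the spherical vector and the additive character in them, and integrates cell by cell. This is the most direct previous proof I know. Frechette [F] and Naprienko [N] extend the method to other covers and to Iwahori-fixed vectors.

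There are also two indirect routes. One combines the metaplectic Casselman–Shalika formula [CO, PP] with Demazure–Lusztig operators [CGP] and Puskás's metaplectic Tokuyama theorem [P]. The other uses intertwining operators and the Yang–Baxter equation [BBBG].

### What is new

The theorem is McNamara's, and we prove it for every rank, degree, weight and field that he allows. What is new is the recursion (9) and the proof it gives. The recursion makes global coordinates unnecessary:

| Step in [M] | Replacement here |
|---|---|
| Iwasawa algorithm and its termination (4.3–4.6) | The block identity (8) |
| Jacobian of the coordinates, using braid moves (6.1–6.2) | Counting matrix entries |
| The additive character in the coordinates (8.1–8.2) | Not needed |
| Torus commutators and a simultaneous change of all unit variables (proof of 8.4) | One unit parameter, carried through the induction |
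| A separate vanishing argument when some $m_{ij}=0$ (proof of 8.4) | Right $K$-invariance |

The proof is Section 3. It uses only the basic properties of the cover recalled in Section 2, and no result of [M].

Several ingredients have precedents. Removing one root by an $SL_2$ identity is the Gindikin–Karpelevich method, and is also the elementary step of McNamara's algorithm. Identity (8) is a computation of the kind used in root exchange [GRS]. Puskás [P] splits an induction on the rank into smaller steps in the setting of Demazure–Lusztig operators.

## 2. Setting and statement

Let $F$ be a non-archimedean local field with ring of integers $O$, uniformiser $\varpi$ and residue field of order $q$. Give $O$ volume $1$, and let $\psi$ be an additive character of conductor $O$.

Let $n$ be prime to $q$, assume that $F$ contains the $2n$-th roots of unity, and fix an embedding $\mu_n\subset\mathbb C^\times$. The $n$-th power Hilbert symbol is bimultiplicative. Since $-1$ is an $n$-th power, $(x,x)=(x,-1)=1$. Put
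$$\chi(t)=(\varpi,t)\qquad(t\in O^\times).$$

### The cover

Let $\widetilde G$ be the metaplectic extension of $G=SL_{r+1}(F)$ by $\mu_n$. We write roots as pairs $\alpha=(i,j)$ and identify them with coroots. The Steinberg generator $e_{ij}(x)\in\widetilde G$ lifts $1+xE_{ij}$. Put
$$w_\alpha(x)=e_\alpha(x)e_{-\alpha}(-x^{-1})e_\alpha(x),\qquad h_\alpha(x)=w_\alpha(x)w_\alpha(-1).$$
Let $U$ and $U^-$ be the upper and lower unitriangular groups. We use the following standard facts [S, §§6–7; Ma; Mo, Lemma 11.3].

* **(S1)** The cover splits over each conjugate of $U$ by a permutation matrix, via $1+xE_{ij}\mapsto e_{ij}(x)$. These splittings agree on intersections, which are generated by elementary matrices. We regard all these groups as subgroups of $\widetilde G$.
* **(S2)** A lift of a monomial matrix conjugates the $e_{ij}(x)$ just as that matrix conjugates the $1+xE_{ij}$. Also $h_\alpha(x)h_\alpha(y)=(x,y)h_\alpha(xy)$, and the commutator of $h_\alpha(x)$ and $h_\beta(y)$ is a power of $(x,y)$.
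* **(S3)** The cover splits over $SL_{r+1}(O)$. The image $K$ of the splitting contains $e_\alpha(O)$, and hence contains $w_\alpha(t)$ and $h_\alpha(t)$ for $t\in O^\times$.

By (S2), the elements $h_\alpha(\varpi)$ commute, and $h_\alpha(\varpi^m)=h_\alpha(\varpi)^m$. If $\alpha,\beta,\alpha+\beta$ are roots, then for some sign $\eta$,
$$h_\beta(\varpi)h_\alpha(\varpi)=w_\alpha(1)h_\beta(\varpi)w_\alpha(-1)=h_{\alpha+\beta}(\eta\varpi)h_{\alpha+\beta}(\eta)^{-1}=h_{\alpha+\beta}(\varpi).$$
So $\alpha\mapsto h_\alpha(\varpi)$, for $\alpha>0$, extends to a homomorphism $\nu\mapsto\varpi^\nu$ from the coroot lattice to $\widetilde G$.

By the Iwasawa decomposition, every element of $\widetilde G$ has the form $\zeta u\varpi^\nu\kappa$ with $\zeta\in\mu_n$, $u\in U$, $\kappa\in K$ and a unique $\nu$. The factor $\zeta$ is also unique: if $\zeta u\in K$, then $u$ is integral, so $u\in K$ and $\zeta=1$.

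Fix $x_1,\dots,x_r\in\mathbb C$ with $0<|x_l|<1$. Let $\nu_l$ be the coefficient of the simple root $(l,l+1)$ in $\nu$, and define
$$f(\zeta u\varpi^\nu\kappa)=\zeta\prod_l(q^{-1}x_l)^{\nu_l}.$$
For $i<j$ put $x_{ij}=x_i\cdots x_{j-1}$. Then for all $\gamma\in\widetilde G$,
$$f\big(\zeta u\,h_{ij}(\varpi^m)\,\gamma\,\kappa\big)=\zeta\,(q^{i-j}x_{ij})^m f(\gamma).\tag{1}$$

### The formula

For $\lambda=(\lambda_1,\dots,\lambda_r)\in\mathbb Z^r$, the Jacquet integral is
$$I_\lambda=\int_{U^-}f(u)\psi_\lambda(u)\,du,\qquad \psi_\lambda(u)=\psi\Big(\sum_{l}\varpi^{\lambda_l}u_{l+1,l}\Big),$$
where $du$ is the product measure on the matrix entries. Define Gauss sums and weights by
$$g(a,b)=q\int_{O^\times}\chi(t)^a\psi(\varpi^bt)\,dt,\qquad
w(m,a,b)=\begin{cases}q^{-1}g(a,b)&m>0,\\ 1&m=0,\ b\ge0,\\ 0&m=0,\ b<0.\end{cases}$$
Thus $w(0,a,b)=\int_O\psi(\varpi^bt)\,dt$. Since $\chi$ is trivial on $1+\varpi O$, integration over cosets of $\varpi O$ gives
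$$w(m,a,b)=0\quad\text{for }b<-1.\tag{2}$$

For an array $\mathbf m=(m_{ij})_{1\le i<j\le r+1}$ of non-negative integers, put
$$r_{ij}=\sum_{k\le i}m_{kj},\qquad s_{ij}=\lambda_i+\sum_{k>j}m_{i+1,k}-\sum_{k\ge j}m_{ik}.$$
Let $B(\lambda+\rho)$ be the finite set of arrays with all $s_{ij}\ge-1$. For dominant $\lambda$ this is the crystal of highest weight $\lambda+\rho$ in Lusztig's coordinates; see §4.1. In the terminology of [M], the entry $m_{ij}$ is *circled* if $m_{ij}=0$ and *boxed* if $s_{ij}=-1$.

**Theorem 1** (McNamara). *For every $\lambda\in\mathbb Z^r$, the integral $I_\lambda$ converges absolutely, and*
$$I_\lambda=\sum_{\mathbf m\in B(\lambda+\rho)}\ \prod_{i<j}w(m_{ij},r_{ij},s_{ij})\,x_{ij}^{m_{ij}}.\tag{3}$$

The right side is a polynomial, so it also gives the analytic continuation in the $x_l$.

*Normalisations.* The March 2010 arXiv version of [M] prints $\varpi^{-\lambda_l}$ in $\psi_\lambda$, the factor $(q-1)/q^2$ in $w$, and $(t,\varpi)$ in $g$. With its conventions for the cover and the measures, these should read $\varpi^{\lambda_l}$, $q^{-1}$ and $(\varpi,t)$. All three corrections are forced by the case $r=1$, which can be read off from (4) below. For example, $r=n=1$ gives $I_0=1-q^{-1}x_1$.

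## 3. Proof of Theorem 1

### 3.1. The $SL_2$ identity

For $i<j$, $m\ge1$ and $t\in O^\times$,
$$e_{ji}(\varpi^{-m}t)\in\chi(t)^m\,h_{ij}(\varpi^m)\,e_{ij}(\varpi^{-m}/t)\,K.\tag{4}$$
Indeed, put $\xi=\varpi^{-m}t$. The definitions of $w_{ij}$ and $h_{ij}$ give
$$e_{ji}(\xi)=e_{ij}(1/\xi)\,h_{ij}(-1/\xi)\,w_{ij}(1)\,e_{ij}(1/\xi),$$
and the last two factors lie in $K$. By (S2), $h_{ij}(-1/\xi)=\chi(t)^mh_{ij}(\varpi^m)h_{ij}(-1/t)$, where $h_{ij}(-1/t)\in K$. Moving $h_{ij}(\varpi^m)$ to the left gives (4).

### 3.2. A family of integrals

Let $I^{(j)}_\lambda$ be the integral of $f\psi_\lambda$ over the lower unitriangular matrices in the upper left $j\times j$ corner. It depends only on the coordinates $\lambda_1,\dots,\lambda_{j-1}$ of $\lambda$. We have $I^{(1)}_\lambda=1$ and $I^{(r+1)}_\lambda=I_\lambda$.

Fix $j\ge2$ and put $d=j-1$. Let $L$ be the lower unitriangular $d\times d$ group, with the character
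$$\theta_\lambda(A)=\psi\Big(\sum_{l<d}\varpi^{\lambda_l}A_{l+1,l}\Big).$$
For $A\in L$ and a row vector $y\in F^d$, write
$$[A,y]=\begin{pmatrix}A&0\\y&1\end{pmatrix}\in U^-,$$
placed in the upper left corner. Let $F^i\subset F^d$ consist of the vectors supported on the first $i$ coordinates, and set $y_0=0$. For $0\le i\le d$ and $c\in F$, define
$$J_i(\lambda,c)=\int_{L\times F^i}f([A,y])\,\theta_\lambda(A)\,\psi(cy_i)\,dA\,dy.$$
The character is placed on the last free entry $y_i$ of row $j$, whether or not that entry belongs to a simple root. This choice makes the family closed under the recursion. Its two ends are
$$J_0(\lambda,c)=I^{(j-1)}_\lambda,\qquad J_d(\lambda,\varpi^{\lambda_d})=I^{(j)}_\lambda.\tag{5}$$

Fix $1\le i\le d$, and for $\gamma\in\widetilde G$ put
$$M_\lambda(\gamma)=\int_{L\times F^{i-1}}f([A,y]\gamma)\,\theta_\lambda(A)\,dA\,dy.$$
Convergence is checked in §3.3. For $y\in F^{i-1}$, right multiplication of $[A,y]$ by $e_{ji}(\xi)$ sets $y_i=\xi$. Hence
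$$J_i(\lambda,c)=\int_FM_\lambda(e_{ji}(\xi))\,\psi(c\xi)\,d\xi.\tag{6}$$
By (1), for $\zeta\in\mu_n$ and $\kappa\in K$,
$$M_\lambda(\zeta\gamma\kappa)=\zeta M_\lambda(\gamma).\tag{7}$$

Let $\delta_i\in\mathbb Z^r$ have $+1$ in position $i-1$, $-1$ in position $i$, and zeros elsewhere. When $i=1$, omit position $0$ and give $\lambda_0$ any value; it occurs only in the second argument of $J_0$, which has no effect.

**Lemma 2.** *For $m\in\mathbb Z$ and $z\in F$:*

(a) $M_\lambda(h_{ij}(\varpi^m)\gamma)=(q^{-1}x_{ij})^m\,M_{\lambda+m\delta_i}(\gamma)$.

(b) $M_\lambda(e_{ij}(z))=J_{i-1}(\lambda,\varpi^{\lambda_{i-1}}z)$.

*Proof.* (a) Put $H=h_{ij}(\varpi^m)$ and substitute $H[A,y]H^{-1}$ for $[A,y]$. This multiplies the $i-1$ free entries in row $i$ of $A$ by $\varpi^m$. It multiplies the $i-1$ free entries of $y$, and the $j-i-1$ free entries in column $i$ of $A$, by $\varpi^{-m}$. So the Jacobian is $q^{m(j-i-1)}$, and $\theta_\lambda$ becomes $\theta_{\lambda+m\delta_i}$. By (1), the factor $H$ now on the left contributes $(q^{i-j}x_{ij})^m$.

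(b) Let $v\in F^d$ be the $i$-th standard column vector. For $y\in F^{i-1}$ we have $yv=0$, so $1-zvy$ and $1+zvy$ are mutually inverse elements of $L$. With $A'=A(1-zvy)$,
$$\begin{pmatrix}A&0\\y&1\end{pmatrix}\begin{pmatrix}1&zv\\0&1\end{pmatrix}
=\begin{pmatrix}1&zAv\\0&1\end{pmatrix}\begin{pmatrix}A'&0\\y&1\end{pmatrix}.\tag{8}$$
The vector $y$ is supported in positions $<i$, and $Av$ in positions $\ge i$. Thus all four matrices are lower unitriangular for the ordering $1,\dots,i-1,j,i,\dots,d$ of the indices. By (S1), identity (8) holds in $\widetilde G$.

The first factor on the right lies in $U$, so $f([A,y]e_{ij}(z))=f([A',y])$. For fixed $y$, the map $A\mapsto A'$ is a translation of $L$ and preserves the measure. Finally,
$$\theta_\lambda(A)=\theta_\lambda(A')\,\theta_\lambda(1+zvy)=\theta_\lambda(A')\,\psi(\varpi^{\lambda_{i-1}}z\,y_{i-1}).\qquad\square$$

### 3.3. The recursion

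Take $c=\varpi^\ell/\varepsilon$ in (6), with $\ell\in\mathbb Z$ and $\varepsilon\in O^\times$.

If $\xi\in O$, then both $e_{ji}(\xi)$ and $e_{ij}(1/\varepsilon)$ lie in $K$. By (7) and Lemma 2(b),
$$M_\lambda(e_{ji}(\xi))=M_\lambda(e_{ij}(1/\varepsilon))=J_{i-1}(\lambda,\varpi^{\lambda_{i-1}}/\varepsilon).$$

If $\xi=\varpi^{-m}t$ with $m\ge1$ and $t\in O^\times$, then $d\xi=q^m\,dt$. By (4), (7) and Lemma 2,
$$M_\lambda(e_{ji}(\xi))=\chi(t)^m(q^{-1}x_{ij})^m\,J_{i-1}(\lambda+m\delta_i,\varpi^{\lambda_{i-1}}/t).$$
Here the increase of $\lambda_{i-1}$ by $m$ has cancelled the $\varpi^{-m}$ in the argument of $e_{ij}$.

Therefore
$$\begin{aligned}J_i(\lambda,\varpi^\ell/\varepsilon)={}&J_{i-1}(\lambda,\varpi^{\lambda_{i-1}}/\varepsilon)\int_O\psi(\varpi^\ell t)\,dt\\
&+\sum_{m\ge1}x_{ij}^m\int_{O^\times}\chi(t)^m\,\psi(\varpi^{\ell-m}t/\varepsilon)\,J_{i-1}(\lambda+m\delta_i,\varpi^{\lambda_{i-1}}/t)\,dt.\end{aligned}\tag{9}$$

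To justify these manipulations, perform them first with $|f|$ in place of $f$ and with all characters and roots of unity replaced by $1$. Tonelli's theorem then applies, and the resulting positive integrals satisfy
$$J_i^{\rm abs}=\Big(1+(1-q^{-1})\sum_{m\ge1}|x_{ij}|^m\Big)J_{i-1}^{\rm abs}.$$
By (5) and induction on $j$ and $i$, they are all finite. So $I_\lambda$ and all the integrals used to obtain (9) converge absolutely.

### 3.4. Solving the recursion

We claim that, for $0\le i\le d$ and all $\lambda,\ell,\varepsilon$,
$$J_i(\lambda,\varpi^\ell/\varepsilon)=\sum_{m_1,\dots,m_i\ge0}\chi(\varepsilon)^{\sigma_i}\Big(\prod_{k=1}^iw(m_k,\sigma_k,\ell_k-m_k)\,x_{kj}^{m_k}\Big)\,I^{(j-1)}_{\lambda+m_1\delta_1+\dots+m_i\delta_i},\tag{10}$$
where $\sigma_k=m_1+\dots+m_k$, $\ell_i=\ell$, and $\ell_k=\lambda_k$ for $k<i$. The sum is finite by (2).

For $i=0$ this is (5). For $i\ge1$, insert the formula for $J_{i-1}$ into (9). Write $m_i=m$, with $m_i=0$ for the first term of (9). Adding $m_i\delta_i$ does not change $\lambda_1,\dots,\lambda_{i-2}$, so the factors with $k<i$ and the integral $I^{(j-1)}$ are already as in (10). The remaining factor is $x_{ij}^{m_i}$ times
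$$\chi(\varepsilon)^{\sigma_{i-1}}\int_O\psi(\varpi^\ell t)\,dt\quad(m_i=0),\qquad
\int_{O^\times}\chi(t)^{m_i+\sigma_{i-1}}\psi(\varpi^{\ell-m_i}t/\varepsilon)\,dt\quad(m_i>0).$$
Each equals $\chi(\varepsilon)^{\sigma_i}w(m_i,\sigma_i,\ell-m_i)$; in the second, replace $t$ by $\varepsilon t$. This proves (10).

Now take $i=d$, $\ell=\lambda_d$ and $\varepsilon=1$, and rename $m_k$ as $m_{kj}$. We obtain the branching rule
$$I^{(j)}_\lambda=\sum_{m_{1j},\dots,m_{j-1,j}\ge0}\Big(\prod_{i<j}w(m_{ij},r_{ij},\lambda_i-m_{ij})\,x_{ij}^{m_{ij}}\Big)\,I^{(j-1)}_{\lambda'},$$
where $\lambda'_i=\lambda_i+m_{i+1,j}-m_{ij}$ for $i\le j-2$.

Apply this for $j=r+1,r,\dots,2$. When step $j$ is reached, each $\lambda_i$ with $i<j$ has been replaced by
$$\lambda_i+\sum_{k>j}(m_{i+1,k}-m_{ik})=s_{ij}+m_{ij}.$$
The factor attached to $(i,j)$ is therefore $w(m_{ij},r_{ij},s_{ij})x_{ij}^{m_{ij}}$. By (2), only arrays in $B(\lambda+\rho)$ contribute. This proves Theorem 1. $\blacksquare$

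## 4. Complements

We now recover the two statements that accompany the main theorem in [M]: the comparison with multiple Dirichlet series (Corollary 8.7 there) and the evaluation on each cell (Theorem 8.4 there).

### 4.1. Patterns, the crystal and the $p$-part

Let $\lambda$ be dominant. Define $b_1>\dots>b_{r+1}=0$ by $b_i-b_{i+1}=\lambda_i+1$, and put $b^{(j)}_i=b_i-\sum_{k>j}m_{ik}$ for $i\le j$. Then
$$b_i^{(j)}-b_i^{(j-1)}=m_{ij},\qquad b_i^{(j-1)}-b_{i+1}^{(j)}=s_{ij}+1.\tag{11}$$
So the inequalities defining $B(\lambda+\rho)$ say exactly that the rows $b^{(j)}$ form a Gelfand–Tsetlin pattern with top row $b$. Equivalently, there is a semistandard tableau of shape $b$ with $m_{ij}$ entries equal to $j$ in row $i$. It is classical that these tableaux realise the crystal of highest weight $\lambda+\rho$, and that $\mathbf m$ is the Lusztig datum of the tableau for the lexicographic order on positive roots; see [CT].

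The $p$-part of [BBF] is a sum over patterns $(a_{l,k})_{0\le l\le k\le r}$ with fixed top row and
$$a_{l-1,k-1}\ge a_{l,k}\ge a_{l-1,k}.$$
For $l\ge1$ put $e=\sum_{k'\ge k}(a_{l,k'}-a_{l-1,k'})$. The entry $a_{l,k}$ has weight
$$q^e,\qquad q^{e-1}g(e,0),\qquad q^{e-1}g(e,-1),\qquad 0,$$
according as equality holds on the right only, on neither side, on the left only, or on both sides. The two middle weights are Gauss sums modulo $\varpi^e$, written in our normalisation. A pattern contributes the product of its weights times $\prod_lX_l^{D_l}$, where $D_l=\sum_{k\ge l}(a_{l,k}-a_{0,k})$ and $X_l=q^{-2s_l}$ in terms of the variables $s_l$ of the Dirichlet series.

Set $a_{l,k}=b_1-b^{(r+1-l)}_{r+1-k}$, and match the position $(l,k)$ with the root $(i,j)=(r+1-k,\ r+2-l)$. By (11), the right and left gaps at $a_{l,k}$ are $m_{ij}$ and $s_{ij}+1$, and $e=r_{ij}$. The entry therefore has weight $q^{r_{ij}}w(m_{ij},r_{ij},s_{ij})$.

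The monomial $\prod x_{ij}^{m_{ij}}$ has degree $D_l$ in $x_{r+1-l}$, and total degree $\sum(j-i)m_{ij}=\sum r_{ij}$. Hence, under $x_{r+1-l}=qX_l$, the sum (3) equals the $p$-part with top row $(b_1-b_{r+1-k})_{0\le k\le r}$, term by term.

### 4.2. Each term is the integral over a cell

Number the positive roots $\beta_1,\beta_2,\dots$ in the order $(1,2),(1,3),(2,3),(1,4),\dots$. Let $N_k$ be generated by the root subgroups of $-\beta_l$ for $l\le k$ and of $\beta_l$ for $l>k$. It is a conjugate of $U$ by a permutation matrix. So each $\gamma\in\widetilde G$ lies in $\mu_nN_k\varpi^{\nu^k(\gamma)}K$ for a unique $\nu^k(\gamma)$ in the coroot lattice.

Since $N_k=(N_{k-1}\cap N_k)\,e_{-\beta_k}(F)$, identity (4) shows that
$$\nu^{k-1}(\gamma)-\nu^k(\gamma)=\tau_k(\gamma)\beta_k$$
for an integer $\tau_k(\gamma)\ge0$. Define
$$C_{\mathbf m}=\{u\in U^-:\tau_k(u)=m_{\beta_k}\text{ for all }k\}.$$

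These are McNamara's cells. Indeed, stage $k$ of his defining algorithm places $u$ in $\mu_nN_{k-1}\varpi^{\nu}K$ with $\nu=\sum_{l\ge k}m_l\beta_l$, so his integers $m_k$ are the $\tau_k(u)$. He orders the roots lexicographically. That order disagrees with ours only on pairs $(i,j),(i',j')$ with $i<i'<j'<j$, so the two are related by swaps of adjacent orthogonal roots. Swapping $\beta_k$ and $\beta_{k+1}$ changes only $N_k$. It therefore preserves $\nu^{k-1}-\nu^{k+1}=\tau_k\beta_k+\tau_{k+1}\beta_{k+1}$, and hence the integer attached to each root.

**Theorem 3** (McNamara). *For every array $\mathbf m$ of non-negative integers,*
$$\int_{C_{\mathbf m}}f(u)\psi_\lambda(u)\,du=\prod_{i<j}w(m_{ij},r_{ij},s_{ij})\,x_{ij}^{m_{ij}}.$$
*In particular, the integral vanishes unless $\mathbf m\in B(\lambda+\rho)$.*

*Proof.* Let $f_k$ be $f$ times the indicator function of the conditions $\tau_l=m_{\beta_l}$ for $l\le k$. At the step $\beta_k=(i,j)$ of Section 3, define $J_i$ using $f_k$, and define $M_\lambda$ and $J_{i-1}$ using $f_{k-1}$.

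Equation (7) and Lemma 2 use (1) only for $u$ in the group generated by the $e_{aj}(F)$ with $i\le a<j$. That group lies in each of $N_0,\dots,N_{k-1}$. Also, every $\tau_l$ is invariant under $\mu_n$, under $K$ on the right, and under each $\varpi^\nu$ on the left. So (7) and Lemma 2 hold for $f_{k-1}$.

For $y\in F^{i-1}$ we have $[A,y]\in N_{k-1}\cap N_k$, and therefore
$$\tau_k([A,y]e_{ji}(\xi))=\max(0,-\operatorname{val}\xi).$$
Thus (9) holds with only the term $m=m_{ij}$ retained, the first term counting as $m=0$. The induction of §3.4 now gives the single summand indexed by $\mathbf m$. $\blacksquare$
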